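# Fluctuations and Emergent Pressure in Monge–Ampère Gravitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Monge–Ampère gravitation, each of $N$ particles is pushed away from the centroid of its optimal transport cell. We determine how this system, started from independent data on the flat torus, deviates from its Vlasov limit for as long as that limit is smooth. When $d=2,3$, the fluctuations are Gaussian at the rate $N^{-1/2}$. When $d\ge3$, the leading correction has order $N^{-2/d}$, rather than the order $1/N$ familiar from smooth pair forces. It is the response to a pressure proportional to $\rho^{1-1/d}$, whose coefficient is the constant of the random matching problem. This pressure shifts the Gaussian limit when $d=4$ and dominates it when $d\ge5$. For the particle method of semigeostrophic theory, we show that it cancels. The proofs combine a second-order linearization of the force, a local description of the cells, and an entropy argument which rules out friction.

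## 1. Introduction

Monge–Ampère gravitation is obtained from Newton's theory by replacing the Poisson equation with the Monge–Ampère equation. Models of this type were introduced by Brenier (2000) and Brenier and Loeper (2004) as approximations of incompressible flow. They have since been derived from Brownian point clouds (Brenier, 2016; Ambrosio et al., 2020) and simulated in cosmology with more than $10^8$ particles (Lévy et al., 2024). A first-order relative is the geometric method for the semigeostrophic equations of meteorology (Cullen and Purser, 1984).

In such applications one computes with finitely many particles and draws conclusions about a continuum equation. The force is not a sum of pair interactions, so the usual theory does not describe the resulting error. Our goal is to find its size and its limiting law.

We work on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, with uniform law $\mathcal L$. Given distinct points $X_1,\dots,X_N$, lift to $\mathbb R^d$ the quadratic optimal transport map from $\mathcal L$ to $\rho^N=N^{-1}\sum_i\delta_{X_i}$. The set sent to $X_i$ is a convex polytope of volume $1/N$, with centroid $b_i$. The particles $Z_i=(X_i,V_i)$ obey
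$$\dot X_i=V_i,\qquad \dot V_i=\kappa(X_i-b_i).\tag{1}$$
The case $\kappa=1$ is gravitation, and $\kappa<0$ is the plasma model. The continuum counterpart is the Vlasov–Monge–Ampère equation
$$\partial_tf+v\cdot\nabla_xf+\kappa F\cdot\nabla_vf=0,\qquad F=x-\nabla\psi,\qquad \det\nabla^2\psi=\rho=\int f\,dv,\tag{2}$$
where $\psi$ is convex and $\psi-|x|^2/2$ is periodic. Write $f^N_t=N^{-1}\sum_i\delta_{Z_i(t)}$.

**Theorem (Informal).** *Let $d\ge3$, let $f$ be smooth, and let the initial data be i.i.d. with law $f_0$. Then*
$$f_t^N=f_t+N^{-1/2}\,\mathbb G^N_t+N^{-2/d}f^{(1)}_t+o(N^{-2/d}).$$
*Here $\mathbb G^N$ is the linearized evolution of the initial empirical process, and $f^{(1)}$ is the linear response to the pressure $\frac{e_d}{2d}\rho^{1-1/d}$, where $e_d$ is the random matching constant.*

For smooth pair forces, the central limit theorem is due to Braun and Hepp (1977), and the mean deviates from the Vlasov solution at order $1/N$ (Paul et al., 2019; Duerinckx, 2021). For forces defined by optimal transport, the available results are coarser. Cullen et al. (2007) and Bourne et al. (2022) obtain convergence of particle approximations by compactness, and Feldman and Tudorascu (2017) prove weak–strong uniqueness for the semigeostrophic system. We know of no earlier limit law or next-order expansion for either particle system.

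More is known for a single i.i.d. sample. Goldman et al. (2021) linearize the Monge–Ampère equation with rough data. Manole et al. (2023) obtain pointwise limit laws for smoothed samples by linearizing it and freezing the coefficients. González-Sanz et al. (2026) and Kono (2026) prove central limit theorems for potentials and functionals when $d\le3$, and Feng and Mordant (2026) and Feng (2026) treat the cost. These results do not apply to (1) at positive times, when the particles are dependent and each force may be correlated with the particle's velocity.

We now sketch the argument. The force on particle $i$ differs from the mean field by a vector $\xi_i$ of size $h=N^{-1/d}$. The error in a smooth observable is therefore driven by an average of terms $\nabla_v\eta(Z_i)\cdot\xi_i$, which is a priori of order $h$. We split $\nabla_v\eta$ into a function of position and a part which is centered given the position.

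For the first part, we expand to second order. The linear term feeds the linearized equation, and the quadratic term is a stress carried by the cells. After freezing coefficients, affine invariance computes this stress exactly.

The second part is a friction. The relative entropy method (Yau, 1991; Jabin and Wang, 2016) shows that it is $O(h^2)$, which suffices when $d\le3$. To see that it is $o(h^2)$, we show that $\xi_i$ is essentially determined by nearby particles, and that these are renewed on a time scale $h$. This last step is a form of the Boltzmann–Gibbs principle (Brox and Rost, 1984).

### 1.1. Outline

Section 2 states the results. Section 3 linearizes the force, Section 4 describes the cells, and Section 5 bounds the entropy and the friction. Section 6 assembles the proofs, and Section 7 discusses what remains open. Auxiliary proofs are in the appendices.

### 1.2. Notation

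Set $h=N^{-1/d}$. Let $\varepsilon_N^2=h^2$ if $d\ge3$, and $\varepsilon_N^2=\log(N+1)/N$ if $d=2$. We write $\|a\|_N^2=N^{-1}\sum_i|a_i|^2$, using the torus distance for differences of positions. The empirical measure of a configuration $Y$ is $\mu_Y$, and $H(\cdot|\cdot)$ is relative entropy. Constants implicit in $\lesssim$ do not depend on $N$ or on time.

### 1.3. Background

We use four known facts.

**(B1)** If $\rho\in C^{k,\alpha}(\mathbb T^d)$ is a positive density, the potential $\psi$ in (2) exists, is $C^{k+2,\alpha}$, and satisfies $\nabla^2\psi\asymp I$. The bounds depend only on $\|\rho\|_{C^{k,\alpha}}$ and $\inf\rho$, and $S=\nabla\psi$ is the optimal map from $\rho$ to $\mathcal L$ (Caffarelli, 1992; Cordero-Erausquin, 1999).

**(B2)** Let $D_n$ be the $W_2$ distance between $\mathcal L$ and the empirical measure of $n$ i.i.d. uniform points. Then $\mathbb ED_n^2\lesssim\varepsilon_n^2$ (Ajtai et al., 1984; see Ledoux, 2017). Since $D_n$ is $n^{-1/2}$-Lipschitz in the sample, Poincaré's inequality gives $\operatorname{Var}D_n\lesssim1/n$.

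**(B3)** A divergence-free $BV_{\rm loc}$ vector field of linear growth has a unique almost-everywhere flow, which is invertible and preserves Lebesgue measure (Ambrosio, 2004). This applies to (1), because $X_i-b_i$ is a.e. the gradient of the semiconcave function $\frac N2W_2^2(\rho^N,\mathcal L)$; see Brenier (2016). With i.i.d. data, the particles are thus exchangeable and a.s. distinct at each given time.

**(B4)** For probability laws $\mathsf P,\mathsf Q$, one has $\mathbb E_{\mathsf P}U\le H(\mathsf P|\mathsf Q)+\log\mathbb E_{\mathsf Q}e^U$.

## 2. Main Results

We assume the following of the limiting solution.

**Condition A.** $f$ is a smooth positive solution of (2) on $[0,T]$, of mass one. It satisfies $|\nabla_v\log f_t|\lesssim1+|v|$, and for some $c>0$, $f$ and each of its derivatives are $O(e^{-c|v|^2})$.

Such solutions exist for a short time from general data with Maxwellian tails; see Appendix C. No smallness is assumed of $T$ or of $\rho-1$.

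### 2.1. The Linearized Dynamics

For a periodic vector field $m$, let $\mathcal K_tm$ be the mean-zero periodic solution of the linearized Monge–Ampère equation
$$\operatorname{div}\big(\rho_t(\nabla^2\psi_t)^{-1}\nabla\mathcal K_tm\big)=\operatorname{div}(\rho_tm).\tag{3}$$
Fix $t\le T$ and a test function $\eta\in C_b^\infty(\mathbb T^d\times\mathbb R^d)$. Let $(\eta_s)_{s\le t}$ solve the adjoint of the linearization of (2):
$$\partial_s\eta_s+v\cdot\nabla_x\eta_s+\kappa F_s\cdot\nabla_v\eta_s+\kappa\mathcal K_sm_s=0,\qquad m_s=\frac1{\rho_s}\int f_s\nabla_v\eta_s\,dv,\qquad \eta_t=\eta.\tag{4}$$
After an integration by parts in $v$, Schauder estimates show that $\eta_s\mapsto\mathcal K_sm_s$ is bounded on each $C_b^k$, $k\ge2$. The characteristic flow $\Phi_{s,s'}$ of (2) has bounded derivatives of all positive orders. Duhamel iteration therefore gives a unique solution of (4), bounded in every $C_b^k$.

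For $d\ge3$, define
$$e_d=\lim_{n\to\infty}n^{2/d}\,\mathbb ED_n^2\in(0,\infty),\qquad P_s=\frac{e_d}{2d}\,\rho_s^{1-1/d}.\tag{5}$$
On the cube, such a limit was established by Goldman and Trevisan (2021); see Huesmann and Wachtel (2026) on the role of boundary conditions. Section 4 includes a proof that the limit in (5) exists. Finally, set
$$\langle\eta,f_t^{(1)}\rangle=-\kappa\int_0^t\!\!\int m_s\cdot\nabla P_s\,dx\,ds.$$
By duality, $f^{(1)}$ is the linear response of (2) to the additional force $-\kappa\nabla P/\rho$.

### 2.2. Expansion and Limit Laws

**Theorem 1.** *Assume Condition A, and let $Z_1(0),\dots,Z_N(0)$ be i.i.d. with law $f_0$. Put*
$$R_N=\langle\eta,f_t^N-f_t\rangle-\langle\eta_0,f_0^N-f_0\rangle.$$
*Then $\mathbb E|R_N|\lesssim\varepsilon_N^2$ for all $d\ge2$. If $d\ge3$, then*
$$N^{2/d}R_N\longrightarrow\langle\eta,f_t^{(1)}\rangle\quad\text{in }L^1(\mathbb P).$$

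The term $\langle\eta_0,f_0^N-f_0\rangle$ is a centered i.i.d. average, so the following is immediate.

**Corollary 2.** *Let $\sigma^2=\operatorname{Var}_{f_0}(\eta_0)$.*

1. *If $d=2,3$, then $\sqrt N\langle\eta,f^N_t-f_t\rangle$ converges in law to $\mathcal N(0,\sigma^2)$.*
2. *If $d=4$, it converges in law to $\mathcal N(\langle\eta,f^{(1)}_t\rangle,\sigma^2)$.*
3. *If $d\ge5$, then $N^{2/d}\langle\eta,f_t^N-f_t\rangle\to\langle\eta,f_t^{(1)}\rangle$ in $L^1(\mathbb P)$.*
4. *For all $d\ge3$, $\mathbb E\,\eta(Z_1(t))=\langle\eta,f_t\rangle+N^{-2/d}\langle\eta,f_t^{(1)}\rangle+o(N^{-2/d})$.*

By linearity, these limits hold jointly for finitely many times and test functions.

The correction is nonzero whenever $\kappa\ne0$ and $\rho_0$ is not constant. Indeed, for $\eta=\sum_k\partial_kP_0(x)\tanh v_k$ one has $\int m_0\cdot\nabla P_0>0$, so $\langle\eta,f_t^{(1)}\rangle\neq0$ for small $t>0$. In three dimensions, the one-particle law thus converges at the exact rate $N^{-2/3}$. For gravitation, the correction acts as a positive pressure, opposing concentration.

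### 2.3. The Semigeostrophic System

Let $J$ be a constant antisymmetric matrix. The geometric method and its continuum limit are
$$\dot X_i=J(X_i-b_i),\qquad\partial_t\rho+JF\cdot\nabla\rho=0.\tag{6}$$

**Theorem 3.** *Let $\rho$ be a smooth positive solution on $[0,T]$, and let $\eta\in C^\infty(\mathbb T^d)$. Let $\eta_s$ solve $\partial_s\eta_s+JF_s\cdot\nabla\eta_s+\mathcal K_s(J^\top\nabla\eta_s)=0$ with $\eta_t=\eta$. Put $R_N=\langle\eta,\rho^N_t-\rho_t\rangle-\langle\eta_0,\rho_0^N-\rho_0\rangle$.*

1. *Every particle solution whose points are distinct for a.e. time satisfies*
$$W_2(\rho_t^N,\rho_t)\lesssim W_2(\rho_0^N,\rho_0),\qquad|R_N|\lesssim W_2^2(\rho_0^N,\rho_0).$$
2. *For i.i.d. data with law $\rho_0$ and $d\ge3$, $\mathbb E|R_N|=o(N^{-2/d})$.*

*In particular, for i.i.d. data and $2\le d\le4$, $\sqrt N\langle\eta,\rho_t^N-\rho_t\rangle$ converges in law to $\mathcal N(0,\operatorname{Var}_{\rho_0}\eta_0)$.*

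## 3. Second-Order Linearization of the Force

In Sections 3 and 4 we fix a time and drop it from the notation. Let
$$\varphi=\psi^*,\qquad A=\nabla^2\varphi,\qquad\theta=(\det A)^{1/d},\qquad Y_i=S(X_i).$$
Thus $\nabla\varphi=S^{-1}$ and $\theta\circ S=\rho^{-1/d}$. We call the points of $\{Y_i\}+\mathbb Z^d$ *sites*.

An *allocation* is a bounded periodic field $r$ such that $y\mapsto y+r(y)$ pushes $\mathcal L$ forward to $\mu_Y$. Its cells are $\Omega(p)=\{y\in\mathbb R^d:y+r(y)=p\}$, and its cost is
$$\mathcal C(r)=\int_{\mathbb T^d}c(y,y+r(y))\,dy,\qquad c(y,p)=\varphi(y)-\varphi(p)-\nabla\varphi(p)\cdot(y-p)\asymp|y-p|^2.$$
We write $\xi_i=N\int_{\Omega(Y_i)}r$.

Let $\nabla\hat\varphi$ be the optimal map from $\mathcal L$ to $\rho^N$, where $\hat\varphi$ is convex and $\hat\varphi-|y|^2/2$ is periodic. Define the allocation $r^*=S\circ\nabla\hat\varphi-\mathrm{Id}$. The next lemma is a form of the stability estimates of Gigli (2011) and Manole et al. (2024).

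**Lemma 4.** *There are periodic functions $u$ and $a$ such that*
$$a(p)\le c(y,p)+u(y),\quad\text{with equality if }p=y+r^*(y),\qquad\nabla u=\nabla\varphi(y+r^*)-\nabla\varphi(y).\tag{7}$$
*The allocation $r^*$ minimizes $\mathcal C$. For this allocation,*
$$X_i-b_i=F(X_i)+\xi_i,\qquad\|\xi\|_N\le\|r^*\|_{L^2}\lesssim W_2(\mu_Y,\mathcal L).$$

*Proof.* Take $u=\hat\varphi-\varphi$ and $a\circ S=\psi-\hat\varphi^*$. Since $c(y,S(x))=\varphi(y)+\psi(x)-x\cdot y$, (7) is Young's inequality. Integrating it proves optimality. Comparison with the $W_2$-optimal allocation bounds $\|r^*\|_{L^2}$. Finally, $\xi_i=Y_i-b_i$. ∎

For a smooth periodic field $m$ and the allocation $r^*$, put
$$\mathcal R(m)=\frac1N\sum_im(X_i)\cdot\xi_i-\langle\mathcal Km,\rho^N-\rho\rangle.$$
Quadratic bounds on remainders of this kind appear in Kono (2026). We need the quadratic term itself.

**Lemma 5.** *There is a smooth matrix field $M$, depending only on $m$ and $\rho$, such that*
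$$\Big|\mathcal R(m)-\int M:r^*\otimes r^*\Big|\lesssim\int|r^*|^3,\qquad\int\theta A^{-1}:M=-\frac12\int m\cdot\nabla\rho^{1-1/d}.$$
*In particular, $|\mathcal R(m)|\lesssim\|r^*\|_{L^2}^2$.*

*Proof.* Let $G=m\circ S^{-1}$, $w=(\mathcal Km)\circ S^{-1}$ and $j=A^{-1}(G-\nabla w)$. Under the change of variables $y=S(x)$, equation (3) says that $\operatorname{div}j=0$. Hence $\int j\cdot\nabla u=0$, and with $r=r^*$,
$$\mathcal R(m)=\int G(y+r)\cdot r-\int\big[w(y+r)-w(y)\big]-\int j\cdot\big[\nabla\varphi(y+r)-\nabla\varphi(y)\big].$$
Expand in $r$. The linear terms cancel, since $G=\nabla w+Aj$. The quadratic terms give
$$M=\nabla G-\tfrac12\nabla^2w-\tfrac12(j\cdot\nabla)A.$$

The cofactor matrix $\theta^dA^{-1}$ is divergence-free, so $\operatorname{div}(\theta A^{-1})=(1-d)A^{-1}\nabla\theta$. Also $\theta A^{-1}:(j\cdot\nabla)A=d\,j\cdot\nabla\theta$, and $\int j\cdot\nabla\theta=0$. Therefore
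$$\int\theta A^{-1}:M=(d-1)\int\big(G-\tfrac12\nabla w\big)\cdot A^{-1}\nabla\theta=\frac{d-1}2\int G\cdot A^{-1}\nabla\theta.$$
In the variable $x$, the right side is $\frac{d-1}2\int\rho\,m\cdot\nabla\rho^{-1/d}$, which is the claimed value. ∎

## 4. Local Structure of the Cells

Let $d\ge3$. Call a sequence of random configurations $Y$ *asymptotically independent* if it can be coupled with i.i.d. uniform points $Y'$ so that $\mathbb E\|Y-Y'\|_N^2=o(h^2)$.

A *$K$-local rule* assigns vectors $\zeta_i(Y)\in\mathbb R^d$ to the points of every finite configuration, compatibly with relabeling, so that the following hold.

- **(R1)** $|\zeta_i|\le K$, and $\zeta_i$ depends only on the points within distance $Kh$ of $Y_i$.
- **(R2)** Deleting a point changes the remaining $\zeta_i$ by at most $K$ in total. Moreover, $\sum_i|\zeta_i(Y)-\zeta_i(Y')|\le Kh^{-1}\sum_i|Y_i-Y_i'|$.
- **(R3)** $\mathbb E[\zeta_1(Y)\mid Y_1]=0$ when $Y$ consists of $N$ i.i.d. uniform points.

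**Proposition 6.** *Let $Y$ be asymptotically independent, with a.s. distinct points, and let $\xi$ be associated with $r^*$.*

1. *One has $\mathbb E\int|r^*|^3=o(h^2)$, and for every Lipschitz matrix field $M$,*
$$h^{-2}\int M:r^*\otimes r^*\longrightarrow\frac{e_d}d\int\theta A^{-1}:M\quad\text{in }L^1(\mathbb P).$$
2. *For each $\epsilon>0$ there are $K$-local rules $\zeta$ with*
$$\limsup_Nh^{-2}\,\mathbb E\|\xi-h\zeta(Y)\|_N^2\le\epsilon^2.$$
*The rules depend measurably on $\varphi$, and $K$ depends only on $\epsilon$ and the bounds in (B1).*

We compare $r^*$ with constant-coefficient problems on small tori. This is the freezing technique which Manole et al. (2023) apply to the linearized equation, used here on the nonlinear problem. Local limits for uniform intensity were first constructed by Huesmann and Sturm (2013).

The *reference problem* is that of $n$ i.i.d. uniform points with $\varphi=|y|^2/2$. Let $r_n=\nabla u_n$ be its optimal allocation, with $\int u_n=0$, so that $\|r_n\|_{L^2}=D_n$. Let $\gamma_n(y)$ be the second smallest value, over all sites $p$, of the slack $c(y,p)+u_n(y)-a(p)$ in (7).

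**Lemma 7.** *For every $\alpha>2$, $\mathbb ED_n^\alpha+\mathbb E\|u_n\|_{L^2}^2=o(n^{-2/d})$. Moreover,*
$$\lim_{\delta\to0}\sup_n\mathbb E\,\mathcal L\{\gamma_n\le\delta n^{-2/d}\}=0.$$

The proof is in Appendix A.

### 4.1. Proof of Proposition 6

In Steps 1–6, $Y$ is i.i.d. uniform, and $\mathcal C^*=\mathcal C(r^*)$. Let $L$ be a large parameter and $C_0$ a fixed constant. Let $r$ be any sequence of random allocations which is *$L$-admissible*, meaning that
$$\limsup_Nh^{-2}\,\mathbb E[\mathcal C(r)-\mathcal C^*]\le C_0/L.$$
In particular, $\mathbb E\|r\|_{L^2}^2\lesssim h^2$. In these steps, $o(\cdot)$ refers to the limit $N\to\infty$ followed by $L\to\infty$, and implicit constants do not depend on $L$. We write $\omega$ for functions tending to zero at infinity. All estimates are uniform in $r$, and over potentials obeying the same bounds.

**Step 1: Frozen problems.** Let $\ell=1/\lceil1/(Lh)\rceil\sim Lh$, and let $q$ range over $\ell\mathbb Z^d\cap[0,1)^d$. Choose $\chi\in C_c^\infty((-1,1)^d)$ with $\chi\ge0$ and $\sum_{k\in\mathbb Z^d}\chi(\cdot-k)=1$. Put $\chi_q=\chi((\cdot-q)/\ell)$. Integrals containing $\chi_q$ are taken over $\mathbb R^d$.

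Write $A(q)=\theta(q)B_q^2$, with $B_q$ positive definite of determinant one, and define
$$Q_q=q+\beta\ell B_q^{-1}[-\tfrac12,\tfrac12)^d.$$
The constant $\beta$ is chosen so that $Q_q\supset\operatorname{supp}\chi_q$. Let $n_q$ be the number of sites in $Q_q$, and let $\lambda_q=n_q/(N|Q_q|)$. Then $\mathbb E|\lambda_q-1|^2\lesssim L^{-d}$.

Periodize the sites of $Q_q$, and solve the transport problem on the resulting torus with the cost
$$c_q(y,p)=\tfrac12A(q)(y-p)\cdot(y-p).$$
Given $n_q$, this is an affine image of the reference problem. We obtain an allocation $r_q$ with cells $\Omega_q(p)$ of volume $1/(N\lambda_q)$, a mean-zero potential $u_q$ with $\nabla u_q=A(q)r_q$, and a slack
$$\Gamma_q(y,p)=c_q(y,p)+u_q(y)-a_q(p)\ge0,$$
which vanishes at $p=y+r_q(y)$. If $n_q=0$, all these quantities are set to zero. By scaling,
$$\|r_q\|^2_{L^2(Q_q)}\asymp\ell^{d+2}D_{n_q}^2,\qquad\|u_q\|^2_{L^2(Q_q)}\asymp\ell^{d+4}\|u_{n_q}\|_{L^2}^2,\qquad|r_q|\lesssim\ell.$$
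We write $\tilde Q_q$ for a ball about $q$ whose radius is a sufficiently large multiple of $\ell$.

For any function $g$ on the sites,
$$\int(\chi_qg)(y+r)\,dy=\frac1N\sum_p(\chi_qg)(p)=\lambda_q\int(\chi_qg)(y+r_q)\,dy.\tag{8}$$
Define
$$\mathcal C_{\rm loc}=\sum_q\lambda_q\int\chi_q(y+r_q)\,c_q(y,y+r_q)\,dy.$$
By (B2), $\mathbb E\mathcal C_{\rm loc}\lesssim h^2$. On $\tilde Q_q\times\tilde Q_q$ we have $c=(1+O(\ell))c_q$.

**Step 2: An upper bound.** We claim that
$$\mathbb E\mathcal C^*\le\mathbb E\mathcal C_{\rm loc}+o(h^2).\tag{9}$$
By (7), $\mathcal C^*=N^{-1}\sum_ia(Y_i)-\int u$. Applying (8) to $g=a$, and then (7) again, gives
$$\mathcal C^*\le(1+C\ell)\mathcal C_{\rm loc}+\sum_q\int u\,\nu_q,\qquad\nu_q=\lambda_q\chi_q(\cdot+r_q)-\chi_q.$$
Let $\bar u_q$ be the mean of $u$ on $I_q=q+[0,\ell)^d$. Taylor's formula gives
$$\nu_q=(\lambda_q-1)\chi_q(\cdot+r_q)+\nabla\chi_q\cdot A(q)^{-1}\nabla u_q+O\big((|r_q|/\ell)^{1+2/d}\big),$$
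with all terms supported in $\tilde Q_q$.

Test this against $u-\bar u_q$. Use Poincaré's inequality for the first term. For the second, integrate by parts and then use Poincaré's inequality. For the third, use Sobolev's inequality with exponent $2d/(d-2)$. The result is
$$\Big|\int(u-\bar u_q)\nu_q\Big|\lesssim\|\nabla u\|_{L^2(\tilde Q_q)}\,\ell^{1+d/2}\Big(|\lambda_q-1|+\|u_{n_q}\|_{L^2}+D_{n_q}^{1+2/d}\Big).$$
By Lemma 7 and $d\ge3$, the last factor has second moment $o(L^{-2})$. Since $\mathbb E\|\nabla u\|^2_{L^2}\lesssim h^2$, Cauchy–Schwarz bounds the expected sum over $q$ by $h\ell\,o(1/L)=o(h^2)$.

For the remaining part, (8) gives
$$\sum_q\bar u_q\int\nu_q=\int_{\mathbb T^d}u\,\frac1N\sum_i(k_{Y_i}-1),\qquad k_y=\ell^{-d}\sum_q\chi_q(y)1_{I_q},$$
where the definition of $k_y$ is read on the torus. The $k_{Y_i}$ are i.i.d. probability densities with mean $1$, bounded by $\ell^{-d}$. Sobolev's inequality gives $\|k_y-1\|_{\dot H^{-1}}^2\lesssim\ell^{2-d}$. The expectation of this part is therefore
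$$O\big(h(\ell^{2-d}/N)^{1/2}\big)=O(h^2L^{1-d/2}),$$
which proves (9).

**Step 3: A lower bound.** Averaging $\Gamma_q\ge0$ over $y\in Q_q$ shows that $a_q(p)\le C_1\ell^2$ for $p\in Q_q$. Let $\mathcal S=\{|r|\le\beta'\ell\}$, with $\beta'\ge1$ so large that $c(y,y+r)\ge2C_1\ell^2$ off $\mathcal S$.

Insert the partition of unity at the point $y+r$. Off $\mathcal S$, use $c\ge c/2+a_q$. On $\mathcal S$, use $c\ge\Gamma_q+a_q-u_q-C\ell|r|^2$. Then apply (8) to $g=a_q$. This yields
$$\mathcal C(r)\ge\frac12\int_{\mathcal S^c}c(y,y+r)+\mathcal G+\mathcal C_{\rm loc}+\sum_q\int u_q\big[\lambda_q\chi_q(y+r_q)-1_{\mathcal S}\,\chi_q(y+r)\big]-C\ell\|r\|_{L^2}^2,$$
where
$$\mathcal G=\sum_q\int_{\mathcal S}\chi_q(y+r)\,\Gamma_q(y,y+r)\,dy\ge0.$$

The bracket is supported in $\tilde Q_q$ and is $O(|\lambda_q-1|+(|r_q|+|r|)/\ell)$. Its squared $L^2$ norms thus have expected sum $O(L^{-2})$. By Lemma 7,
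$$\sum_q\mathbb E\|u_q\|_{L^2(\tilde Q_q)}^2=\ell^4o(L^{-2}).$$
The sum over $q$ in the lower bound is therefore $o(h^2)$ in $L^1(\mathbb P)$. Together with (9) and admissibility, we obtain
$$\mathbb E\int_{\mathcal S^c}|r|^2+\mathbb E\mathcal G+|\mathbb E\mathcal C^*-\mathbb E\mathcal C_{\rm loc}|=o(h^2).\tag{10}$$

An $L$-admissible sequence is also admissible for every smaller parameter. Hence (10) gives, for $L\ge R$,
$$\limsup_Nh^{-2}\,\mathbb E\int|r|^21\{|r|>Rh\}\le\omega(R).\tag{11}$$
Taking $\varphi=|y|^2/2$, we see that (11) holds in particular for the reference problem.

**Step 4: The cells agree.** Let $\gamma_q(y)$ be the second smallest value of $\Gamma_q(y,\cdot)$. If $\chi_q(y+r)>0$ and $r(y)\ne r_q(y)$, then $\Gamma_q(y,y+r)\ge\gamma_q(y)$. For any $\delta>0$, it follows that
$$\sum_q\int\chi_q(y+r)1\{r\ne r_q\}\le\mathcal L(\mathcal S^c)+\frac{\mathcal G}{\delta h^2}+\sum_{q:\,n_q\ge1}\big|\{y\in\tilde Q_q:\gamma_q(y)\le\delta h^2\}\big|.$$
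The first two terms have expectation $o(1)$, by (10). On $\{\lambda_q\le2\}$ we have $h^2\lesssim\ell^2n_q^{-2/d}$, and $\mathbb P(\lambda_q>2)\lesssim L^{-d}$. By Lemma 7, the last term therefore has expectation at most $\omega(1/\delta)+CL^{-d}$. Since $\delta$ is arbitrary, the left side has expectation $o(1)$.

Put $\lambda_q'=\lambda_q1\{\lambda_q\le2\}$. The functions $1_{\Omega(p)}$ and $\lambda_q1_{\Omega_q(p)}$ both have mass $1/N$, so
$$\int|1_{\Omega(p)}-\lambda_q'1_{\Omega_q(p)}|\le2|\Omega(p)\setminus\Omega_q(p)|+2|\lambda_q-1|/N.$$
We conclude that
$$\mathcal E:=\sum_q\sum_p\chi_q(p)\int|1_{\Omega(p)}-\lambda_q'1_{\Omega_q(p)}|\quad\text{satisfies}\quad\mathbb E\mathcal E=o(1).\tag{12}$$

**Step 5: The stress.** Write $e(n)=n^{2/d}\mathbb ED_n^2$. By translation invariance on the torus $Q_q$, a site is uniformly distributed and independent of the shape of its cell about it. When $\varphi=|y|^2/2$, this gives
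$$2h^{-2}\,\mathbb E\mathcal C_{\rm loc}=\mathbb E[\lambda_q^{1-2/d}e(n_q)].$$
The right side converges as $N\to\infty$ for fixed $L$, because $n_q$ has a Poisson limit. Also $2h^{-2}\mathbb E\mathcal C^*=e(N)$. So (10) shows that the limit $e_d$ exists. It is positive, since $n$ balls of radius $cn^{-1/d}$ cover at most half of the torus when $c$ is small.

Return to general $\varphi$. Let $[r]=r1\{|r|\le Rh\}$ and
$$\Sigma_q=\lambda_q'\int\chi_q(y+r_q)\,[r_q]\otimes[r_q]\,dy.$$
On both $\Omega(p)$ and $\Omega_q(p)$ the displacement equals $p-y$. Hence
$$\Big|\int M:[r]\otimes[r]-\sum_qM(q):\Sigma_q\Big|\lesssim R^2h^2(\mathcal E+\ell+Rh).$$
Moving one point changes $\sum_qM(q):\Sigma_q$ by $O_{L,R}(h^2/N)$. By the Efron–Stein inequality, its variance is $O_{L,R}(h^4/N)$.

Translation invariance gives
$$\mathbb E\Sigma_q=\ell^d\,\mathbb E\Big[\lambda_q'\,|Q_q|^{-1}\int_{Q_q}[r_q]\otimes[r_q]\Big].$$
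By the symmetries of the cube, $\mathbb E\int r_n\otimes r_n=d^{-1}\mathbb ED_n^2\,I$. Since $B_q^{-2}=\theta(q)A(q)^{-1}$,
$$\mathbb E\Big[|Q_q|^{-1}\int_{Q_q}r_q\otimes r_q\,\Big|\,n_q\Big]=h^2\lambda_q^{-2/d}\,\frac{e(n_q)}d\,\theta(q)A(q)^{-1}.$$
Use (11) to remove the truncations of $r$ and $r_q$, and let $N$, $L$ and $R$ tend to infinity in that order. This proves the convergence in (1) for any sequence $r$ which is $L$-admissible for every $L$.

**Step 6: A local rule.** Define
$$\zeta_i^0=\frac Nh\sum_q\ \sum_{p\in Y_i+\mathbb Z^d}\chi_q(p)\,\lambda_q'\int_{\Omega_q(p)}[r_q].$$
This formula makes sense for any number of points, with $N$ held fixed in the normalizations. Blocks containing coincident points are omitted.

We have $|\zeta_i^0|\le R$. Each point lies in boundedly many blocks, and only blocks with $O(L^d)$ points contribute. So (R1) and the first half of (R2) hold, with a constant depending on $L$ and $R$. Reflecting the torus $Q_q$ about $Y_i$ preserves the law of the other points and reverses the sign of the $q$th term. This gives (R3).

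The vectors $\xi_i^R=N\int_{\Omega(Y_i)}[r]$ satisfy $\|\xi^R-h\zeta^0\|_N^2\le2R^2h^2\mathcal E$. By (11) and (12),
$$\limsup_Nh^{-2}\,\mathbb E\|\xi-h\zeta^0\|_N^2\le\omega(R)+R^2\omega(L).\tag{13}$$

**Step 7: Dependent points.** Now let $Y$ be asymptotically independent. Given another configuration $\tilde Y$, any allocation for $Y$ becomes one for $\tilde Y$ by keeping the cells and moving the sites. This changes $r$ in $L^2$, and $\xi$ in $\|\cdot\|_N$, by $\delta=\|Y-\tilde Y\|_N$. It changes the cost by $O(\delta\|r\|_{L^2}+\delta^2)$. Applying this in both directions shows that the transferred $r^*$ has excess cost
$$O\big(\delta\,W_2(\mu_{\tilde Y},\mathcal L)+\delta^2\big).$$

Take $\tilde Y=Y'$. The transferred allocation is then $L$-admissible for every $L$, so Step 5 gives the convergence in (1). The bound (11) passes to $r^*$. Since $r^*$ is bounded,
$$|r^*|^3\le Rh|r^*|^2+C|r^*|^21\{|r^*|>Rh\},$$
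and the cubic estimate follows.

For (2), let $\upsilon_i$ be i.i.d. with a smooth density supported in the unit ball, independent of everything else. Take $\tilde Y=Y'+h\upsilon/L$, which is again i.i.d. uniform. The transferred allocation is $L$-admissible, with $C_0$ independent of $L$. Define
$$\zeta(\cdot)=\mathbb E_\upsilon\,\zeta^0(\cdot+h\upsilon/L).$$
This rule inherits the properties of $\zeta^0$. It also satisfies the Lipschitz bound in (R2), because shifting a point by $\delta$ changes the law of its perturbation by $O(L\delta/h)$ in total variation.

By (13) and Jensen's inequality,
$$\limsup_Nh^{-2}\,\mathbb E\|\xi-h\zeta(Y')\|_N^2\lesssim\omega(R)+R^2\omega(L)+L^{-2}.$$
By (R1) and (R2), $\mathbb E\|\zeta(Y)-\zeta(Y')\|_N^2\to0$. Choose $R$, and then $L$, large enough. ∎

## 5. Entropy and Friction Bounds

We return to the dynamics, under the hypotheses of Theorem 1. Let $Y_i(t)=S_t(X_i(t))$, and let $r_t^*$ and $\xi(t)$ be as in Lemma 4.

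The characteristics $\bar Z_i(t)=\Phi_{0,t}(Z_i(0))$ are i.i.d. with law $f_t$, so the points $\bar Y_i(t)=S_t(\bar X_i(t))$ are i.i.d. uniform. Put
$$\Lambda_t=W_2(\mu_{\bar Y(t)},\mathcal L)+\int_0^tW_2(\mu_{\bar Y(s)},\mathcal L)\,ds.$$
By (B2), $\mathbb E\Lambda_t^2\lesssim\varepsilon_N^2$ and $\operatorname{Var}\Lambda_t\lesssim1/N$.

**Lemma 8.** $\|Z(t)-\bar Z(t)\|_N+W_2(\mu_{Y(t)},\mathcal L)+\|r_t^*\|_{L^2}\lesssim\Lambda_t$.

*Proof.* Lemma 4 gives
$$\|\xi\|_N\le\|r^*\|_{L^2}\lesssim W_2(\mu_Y,\mathcal L)\lesssim W_2(\mu_{\bar Y},\mathcal L)+\|Z-\bar Z\|_N.$$
Since $F$ is Lipschitz, $\frac d{dt}\|Z-\bar Z\|_N\lesssim\|Z-\bar Z\|_N+\|\xi\|_N$. Apply Grönwall's lemma. ∎

Let $H_t$ be the relative entropy of the law of $Z(t)$ with respect to $f_t^{\otimes N}$. Call a vector field $g(x,v)$ *centered* at time $t$ if $\int gf_t\,dv=0$ for all $x$.

**Lemma 9.** *One has $H_t\lesssim N\varepsilon_N^2$. If $g$ is centered at time $t$ and $|g|\lesssim1+|v|$, then for any vectors $a_i$ depending only on the positions $X(t)$,*
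$$\mathbb E\Big|\frac1N\sum_ig(Z_i(t))\cdot a_i\Big|\lesssim\varepsilon_N\big(\mathbb E\|a\|_N^2\big)^{1/2}.\tag{14}$$

*Proof.* Under $f_t^{\otimes N}$ and given the positions, the $g(Z_i)$ are independent, centered and uniformly sub-Gaussian. Thus
$$\exp\Big(\pm\lambda\sum_ig(Z_i)\cdot a_i-C\lambda^2N\|a\|_N^2\Big)$$
has mean at most one under this law. Applying (B4) and optimizing over $\lambda$,
$$\mathbb E\Big|\sum_ig(Z_i)\cdot a_i\Big|\lesssim\big(N\,\mathbb E\|a\|_N^2\,(H_t+1)\big)^{1/2}.\tag{15}$$

By (B3), the density of $Z(t)$ is constant along trajectories. Since $f$ solves (2),
$$H_t=\mathbb E\sum_i\log\frac{f_0(Z_i(0))}{f_t(Z_i(t))}=-\kappa\int_0^t\mathbb E\sum_i\nabla_v\log f_s(Z_i(s))\cdot\xi_i(s)\,ds.$$
In particular, $H_t$ is finite. The field $\nabla_v\log f_s$ is centered, so (15) and Lemma 8 give
$$H_t\lesssim\sqrt N\varepsilon_N\int_0^t\sqrt{H_s+1}\,ds.$$
Hence $H_t\lesssim N\varepsilon_N^2$, and (14) follows from (15). ∎

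The next result improves (14) after integration in time.

**Proposition 10.** *Let $d\ge3$, and suppose that $Y(s)$ is asymptotically independent for each $s\le t$. Let $g_s$ be centered at time $s$, uniformly bounded and uniformly Lipschitz. Then*
$$\mathbb E\Big|\int_0^t\frac1N\sum_ig_s(Z_i(s))\cdot\xi_i(s)\,ds\Big|=o(h^2).$$

### 5.1. Proof of Proposition 10

Fix $\epsilon>0$, and let $\zeta_s$ be the rules of Proposition 6 at time $s$. By (14) and Fatou's lemma, replacing $\xi$ by $h\zeta_s(Y(s))$ costs at most $(C\epsilon+o(1))h^2$. From now on, constants may depend on $\epsilon$. Define
$$U_s(z)=\sum_ig_s(z_i)\cdot\zeta_{s,i}\big((S_sx_j)_j\big).$$
It suffices to prove that $\mathbb E|\int_0^tU_s(Z(s))\,ds|=o(Nh)$.

**Step 1: Reduction to the mean-field flow.** Split $[0,t]$ into equal intervals of length $\tau\asymp h^{2/3}$, and consider one of them, $I=[t_0,t_0+\tau]$. All bounds below are uniform in $I$.

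For $s\in I$, compare $Z(s)$ with $\Phi_{t_0,s}Z(t_0)$. By Lemma 8 and Grönwall's lemma, the expected difference in $\|\cdot\|_N$ is $O(h\tau)$. Integrating once more, the expected difference of the positions is $O(h\tau^2)$. By (R1) and (R2), the expected change in $U_s$ is
$$O(N(h\tau+\tau^2))=o(Nh).$$
It remains to show that $\mathbb E|\bar U(Z(t_0))|=o(Nh)$, where
$$\bar U(z)=\frac1\tau\int_IU_s(\Phi_{t_0,s}z)\,ds.$$

**Step 2: A martingale bound.** Let $\mathsf P$ be the law of $Z(t_0)$, and let $\mathsf Q=f_{t_0}^{\otimes N}$. Since $g_s$ is centered, $\mathbb E_{\mathsf Q}\bar U=0$.

Let $\mathsf D_{i,s}$ be the change in $U_s\circ\Phi_{t_0,s}$ caused by inserting particle $i$ among the others, and let $\mathsf D_i$ be its average over $s\in I$. By (R1) and (R2), $|\mathsf D_{i,s}|\lesssim1$. Moreover, $\mathsf D_{i,s}$ depends only on particles within distance $Ch$ of particle $i$ at time $s$.

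Under $\mathsf Q$, reveal $z_1,\dots,z_N$ in order. The $i$th martingale increment of $\bar U$ equals that of $\mathsf D_i$, since $\bar U-\mathsf D_i$ does not depend on $z_i$. This increment is bounded, and its conditional variance is at most
$$\sigma_i=\mathbb E_{\mathsf Q}[\mathsf D_i^2\mid z_1,\dots,z_{i-1}].$$
For small $\lambda>0$, it follows that $\mathbb E_{\mathsf Q}\exp(\pm\lambda\bar U-\lambda^2\sum_i\sigma_i)\le1$. Take $\lambda=\alpha h$, with $\alpha$ fixed. Then (B4) and Lemma 9 give
$$\mathbb E_{\mathsf P}|\bar U|\le\alpha h\,\mathbb E_{\mathsf P}\sum_i\sigma_i+CNh/\alpha.\tag{16}$$

Changing $z_j$, for $j<i$, affects $\mathsf D_{i,s}$ only if particle $i$ is within $Ch$ of the old or new position at time $s$. Over the choice of $z_i$, this has probability $O(1/N)$. Hence $\sum_i\sigma_i$ has bounded differences. McDiarmid's inequality, (B4) and Lemma 9 give
$$\mathbb E_{\mathsf P}\sum_i\sigma_i\le N\,\mathbb E_{\mathsf Q}\mathsf D_1^2+CNh.$$
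Since $\alpha$ in (16) is arbitrary, it suffices to show that $\mathbb E_{\mathsf Q}\mathsf D_1^2\to0$.

**Step 3: Renewal of neighbors.** We first note that $\mathbb E_{\mathsf Q}[\mathsf D_{1,s}\mid z_1]=0$. The term of $\mathsf D_{1,s}$ with index $1$ has conditional mean zero by (R3). The other terms have mean zero given $z_1$ and all positions at time $s$, because $g_s$ is centered.

Fix $z_1$. Let $O_s$ be the set of states whose characteristic is within $Ch$ of that of $z_1$ at time $s$. Then $f_{t_0}(O_s)\lesssim1/N$. We claim that
$$Nf_{t_0}(O_s\cap O_{s'})\lesssim(h/|s-s'|)^d+o(1).\tag{17}$$
To see this, fix the position at time $s$. The lifted position at time $s'$ is a function of the velocity, with derivative $(s'-s)(I+O(\tau^2))$. Velocities with $|v|\le\tau^{-1/2}$ can reach at most one lift of a ball of radius $Ch$, and those which do form a set of volume $O((h/|s-s'|)^d)$. Larger velocities have mass $o(1)$. This proves (17).

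The other particles lying in $O_s\cup O_{s'}$ form a binomial process, within $O(1/N)$ in total variation of a Poisson process. For the latter, deleting the points in $O_s\cap O_{s'}$ makes $\mathsf D_{1,s}$ and $\mathsf D_{1,s'}$ independent. The probability that any point is deleted is bounded by (17). Consequently,
$$\mathbb E_{\mathsf Q}\mathsf D_1^2\lesssim\frac1{\tau^2}\iint_{I^2}\min\{1,(h/|s-s'|)^d\}\,ds\,ds'+o(1)\lesssim\frac h\tau+o(1),$$
which tends to zero. ∎

### 5.2. A Criterion for Asymptotic Independence

The entropy bound alone only gives a coupling with squared error $O(h^2)$. Control of the low frequencies provides the improvement we need.

**Lemma 11.** *Let $d\ge3$, and let $Y$ be exchangeable, with $H(\operatorname{law}Y\,|\,\mathcal L^{\otimes N})\lesssim Nh^2$. Suppose that the Fourier coefficients of $\mu_Y$ satisfy $\mathbb E|\hat\mu_Y(k)|^2=o(h^2)$ for each $k\ne0$. Then $Y$ is asymptotically independent.*

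The proof is in Appendix B.

## 6. Proofs of Main Results

### 6.1. Proof of Theorem 1

Write $\nabla_v\eta_s=m_s+g_s$. The field $g_s$ is centered, bounded and Lipschitz. Differentiating $\langle\eta_s,f_s^N-f_s\rangle$ and using (1), (2), (4) and Lemma 4, we obtain the identity
$$R_N=\kappa\int_0^t\Big[\mathcal R_s(m_s)+\frac1N\sum_ig_s(Z_i(s))\cdot\xi_i(s)\Big]ds.\tag{18}$$
By Lemmas 5, 8 and 9, both terms in the bracket are $O(\varepsilon_N^2)$ in $L^1(\mathbb P)$. This proves the first claim.

Now let $d\ge3$, and fix $s$ and $k\ne0$. Apply the first claim at time $s$ to the real and imaginary parts of $e^{-2\pi ik\cdot S_s(x)}$. It gives
$$\mathbb E|\hat\mu_{Y(s)}(k)|\lesssim h^2+N^{-1/2}=o(h).$$
By Lemma 8, we also have $|\hat\mu_{Y(s)}(k)|\lesssim\Lambda_s$. Writing $\Lambda_s$ as its mean plus its fluctuation,
$$\mathbb E|\hat\mu_{Y(s)}(k)|^2\lesssim h\,\mathbb E|\hat\mu_{Y(s)}(k)|+hN^{-1/2}=o(h^2).$$
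The relative entropy of $Y(s)$ is at most $H_s$. By Lemmas 9 and 11, $Y(s)$ is therefore asymptotically independent.

Proposition 10 now shows that the second term of (18) contributes $o(h^2)$. For the first term, Lemma 5 and Proposition 6 give, for each $s$,
$$h^{-2}\mathcal R_s(m_s)\longrightarrow-\frac{e_d}{2d}\int m_s\cdot\nabla\rho_s^{1-1/d}=-\int m_s\cdot\nabla P_s\quad\text{in }L^1(\mathbb P).$$
Dominated convergence in $s$ completes the proof. ∎

### 6.2. Proof of Theorem 3

Since $J$ is antisymmetric, $\operatorname{div}(\rho J^\top\nabla\eta)=\nabla\rho\cdot J^\top\nabla\eta$. The adjoint equation is therefore solved in each $C^k$ as in Section 2.1. With $m_s=J^\top\nabla\eta_s$, identity (18) becomes
$$R_N=\int_0^t\mathcal R_s(m_s)\,ds.$$
The proof of Lemma 8 is deterministic and applies to (6). The characteristic flow is Lipschitz, so $\Lambda_t\lesssim W_2(\rho_0^N,\rho_0)$. Together with Lemma 5, this gives (1).

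For (2), the particle field is divergence-free, so (B3) applies. The field $m'=J^\top\nabla\log\rho$ satisfies $\operatorname{div}(\rho m')=0$, hence $\mathcal Km'=0$. The entropy identity in the proof of Lemma 9 becomes
$$H_t=-N\int_0^t\mathbb E\,\mathcal R_s(m_s')\,ds\lesssim Nh^2.$$
Also, $\mathbb E|R_N|\lesssim\varepsilon_N^2$ for every $d\ge2$, by Lemmas 5 and 8. Asymptotic independence follows as in Section 6.1. Thus $h^{-2}R_N$ converges in $L^1(\mathbb P)$ to
$$-\int_0^t\!\!\int J^\top\nabla\eta_s\cdot\nabla P_s\,dx\,ds.$$
This vanishes, because $J^\top\nabla\eta_s$ is divergence-free. ∎

## 7. Discussion: The Planar Case and Other Initial Data

When $d=2$, Theorem 1 gives the central limit theorem and a remainder of order $\log N/N$, but it does not identify the coefficient. The planar matching cost is spread over all scales (Caracciolo et al., 2014; Ambrosio et al., 2019; Xu, 2026), so the localization of Section 4 fails. We expect the same formula with $e_dN^{-2/d}$ replaced by $\log N/(4\pi N)$, but we have not proved it.

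The constant $e_d$ reflects the local Poisson statistics of independent data. Cosmological simulations commonly start from perturbed lattices, which Theorem 1 does not cover. It would be interesting to know whether the spread of velocities makes such data locally Poisson, so that the same pressure emerges.

## Appendix A. Proof of Lemma 7

Since $D_n$ is bounded, (B2) gives
$$\mathbb ED_n^\alpha\lesssim n^{-\alpha/d}+\operatorname{Var}D_n=o(n^{-2/d}).$$
Let $\mu$ be the empirical measure. Expanding $\hat\mu(k)=\int e^{-2\pi ik\cdot(y+\nabla u_n)}dy$ gives
$$\hat\mu(k)=4\pi^2|k|^2\hat u_n(k)+O(|k|^2D_n^2),\qquad k\neq0.$$
Hence $\mathbb E|\hat u_n(k)|^2\lesssim1/n+\mathbb ED_n^4=o(n^{-2/d})$. The frequencies $|k|>k_0$ contribute at most $D_n^2/k_0^2$ to $\|u_n\|_{L^2}^2$. Letting $k_0\to\infty$ proves the first claim.

Let $y$ lie in the cell $\Omega$ of the site $p$. On $\Omega$, the slack of another site $p'$ is a nonnegative affine function with gradient $p-p'$. Therefore
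$$\gamma_n(y)\ge\operatorname{dist}(y,\partial\Omega)\,\min_{p'\ne p}|p-p'|.$$
For small $\delta$, the second factor is below $\delta^{1/2}n^{-1/d}$ with probability $O(\delta^{d/2})$.

For the first factor, discard the set $\{|r_n|>Rn^{-1/d}\}$, whose expected volume is $O(R^{-2})$. What remains of each cell is a convex subset of a ball of radius $Rn^{-1/d}$, so its perimeter is $O((Rn^{-1/d})^{d-1})$. Its points within $\delta^{1/2}n^{-1/d}$ of its boundary thus have volume $O(\delta^{1/2}R^{d-1}/n)$. Altogether,
$$\mathbb E\,\mathcal L\{\gamma_n\le\delta n^{-2/d}\}\lesssim\delta^{d/2}+R^{-2}+\delta^{1/2}R^{d-1}.$$
Let $\delta\to0$, and then $R\to\infty$. ∎

## Appendix B. Proof of Lemma 11

We use the sequential coupling of Marton (1996). Let $\pi_i$ be the conditional law of $Y_i$ given $Y_1,\dots,Y_{i-1}$. Couple $Y_i$ optimally with a uniform point $Y_i'$, conditionally on the past. Then $Y'$ is i.i.d. uniform, and
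$$\mathbb E\|Y-Y'\|_N^2=\frac1N\sum_i\mathbb EW_2^2(\pi_i,\mathcal L).$$
By the chain rule, $N^{-1}\sum_i\mathbb EH(\pi_i|\mathcal L)\lesssim h^2$.

Along the heat flow, the squared $W_2$ speed is at most the entropy dissipation. Hence $W_2^2(\pi,e^{s\Delta}\pi)\le sH(\pi|\mathcal L)$. Combining this with $W_2(\nu,\mathcal L)\le2\|\nu-\mathcal L\|_{\dot H^{-1}}$ (Peyre, 2018), we obtain
$$\mathbb E\|Y-Y'\|_N^2\lesssim sh^2+\sum_{k\ne0}e^{-8\pi^2s|k|^2}a_k,\qquad a_k=\frac1N\sum_i\mathbb E|\hat\pi_i(k)|^2.$$
Pinsker's inequality gives $a_k\lesssim h^2$, uniformly in $k$.

By exchangeability, $\hat\pi_i(k)$ is the conditional expectation of the average of $e^{-2\pi\sqrt{-1}\,k\cdot Y_j}$ over $j\ge i$. Expanding the square of this average gives
$$\mathbb E|\hat\pi_i(k)|^2\lesssim\frac1{N-i+1}+\mathbb E|\hat\mu_Y(k)|^2.$$
Thus $a_k\lesssim\log N/N+o(h^2)=o(h^2)$ for each $k$. By dominated convergence, $\limsup_Nh^{-2}\mathbb E\|Y-Y'\|_N^2\lesssim s$. Let $s\to0$. ∎

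## Appendix C. Solutions Satisfying Condition A

This appendix is not used in the proofs. Local existence for compactly supported velocities is discussed by Brenier and Loeper (2004) and Brenier (2016). We outline the same standard iteration for Maxwellian tails.

Let $f_0$ be a smooth positive density with $|\nabla_{x,v}\log f_0|\lesssim1+|v|$, all of whose derivatives, including $f_0$ itself, are $O(e^{-c|v|^2})$. Let $f^{k+1}$ be the transport of $f_0$ by the field $F^k$ of $\rho^k$. Since $|F^k|\le\sqrt d/2$, the densities $\rho^k$ are bounded above and below on $[0,1]$.

If $\|\nabla\rho^k\|_\infty\le M$, then (B1) gives $\|\nabla\rho_t^{k+1}\|_\infty\le C_0e^{C(M)t}$. So the bound $M=2C_0$ propagates for a short time. The argument of Lemma 4 gives $\|F^k-F^{k-1}\|_{L^2}\lesssim W_2(\rho^k,\rho^{k-1})$, and the iteration contracts in $W_2$. The limit is smooth, by alternating (B1) with the regularity of the flow. It satisfies Condition A, because the flow has bounded derivatives and changes velocities by a bounded amount.
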